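\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\dn}{\mathrm{down}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\sss}{\mathsf{s}}

\title{Turaev's cobracket determines the surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Turaev cobracket of a closed curve is a signed sum of the pairs of loops into which the curve splits at its self-intersection points. Terms can cancel, and the cobracket can vanish on curves that are not simple. We prove that the cobracket alone nevertheless determines all the topology of curves, and that it is enough to know which of its coefficients are non-zero. For compact oriented surfaces of negative Euler characteristic, closed or not, every bijection of free homotopy classes that preserves this information is induced by a homeomorphism, possibly followed by reversing the direction of all curves. In particular, the permutations that commute with the cobracket form the extended mapping class group.

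As an application, we show that every linear isomorphism commuting with the cobracket and with squaring comes from a homeomorphism, up to sign and reversal. Without squaring this is false, even for maps that also preserve the Goldman bracket.
\end{abstract}

\section{Introduction}

Let $\pi^*$ be the set of non-trivial free homotopy classes of directed closed curves on an oriented surface. Turaev \cite{T} introduced a Lie cobracket $\delta$ on the vector space $\V$ with basis $\pi^*$, and asked whether a class with zero cobracket must be a power of a simple curve. The answer is yes in genus zero, by Le Donne \cite{LD}. Chas \cite{C1} showed that in positive genus it is no, because terms cancel. Chas and Kabiraj \cite{CKa} recently found geometric restrictions on such cancellations.

The known ways around cancellation add something to the cobracket. Cahn \cite{Ca} refines the operation. Chas and Krongold \cite{CKr} bring in the power maps and, for surfaces with boundary, read off self-intersection numbers from cobrackets of powers. They deduce that, apart from a few small surfaces, a permutation of $\pi^*$ commuting with $\delta$ and with all power maps agrees with a mapping class on the undirected simple curves. They offer this as evidence for Ivanov's metaconjecture \cite{I}, which predicts that a sufficiently rich structure attached to a surface has the mapping class group as its group of automorphisms. There are related theorems for the Goldman bracket, due to Chas \cite{C2} and Gadgil \cite{Gad}.

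Here we show that nothing needs to be added. Say that $\alpha\otimes\beta$ \emph{occurs} in $\delta(\gamma)$ if its coefficient is non-zero after all cancellations. Let $\iota$ be the map that reverses the direction of every curve.

\begin{main}
Let $\Sigma$ and $\Sigma'$ be compact, connected, oriented surfaces of negative Euler characteristic, with or without boundary. Let $\sigma\colon\pi^*(\Sigma)\to\pi^*(\Sigma')$ be a bijection such that, for all $\alpha,\beta,\gamma$,
\[
\alpha\otimes\beta \text{ occurs in }\delta(\gamma)
\iff
\sigma\alpha\otimes\sigma\beta \text{ occurs in }\delta(\sigma\gamma).
\]
Then there is a homeomorphism $h\colon\Sigma\to\Sigma'$ such that $\sigma=h_*$ or $\sigma=\iota h_*$. The isotopy class of $h$ and the choice between the two forms are unique.
\end{main}

Thus the set of triples that occur determines the surface, its fundamental group, the power maps, the simple curves, and all intersection and self-intersection numbers. In this structural sense the cobracket by itself does characterize simple curves. The theorem has no exceptional surfaces, and it identifies $\sigma$ on every class. It proves Ivanov's metaconjecture for the cobracket on $\pi^*$ (Corollary~\ref{group}).

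Our main tool is the homology of finite covers, rather than the curve complex. The difficulty is that we cannot control cancellation in $\delta(\sigma\gamma)$, so the proof never tries to. We exhibit enough terms that survive on $\Sigma$ to show that $\sigma$ respects normal subgroups and products of conjugacy classes in their quotients. A Euclidean argument then makes $\sigma$ linear on the homology of each finite regular cover. These linear maps assemble into an isomorphism of profinite completions, which we finally prove to be discrete. The assembly resembles Uchida's argument for Galois groups \cite{U}. Detecting crossings by homological intersection in covers is a known idea; see \cite{Bo}.

We also give an application to linear maps, which need not send classes to classes. A linear isomorphism commuting with $\delta$ and with squaring is geometric (Theorem~\ref{linear}). Some hypothesis of this kind is needed, since the Goldman--Turaev Lie bialgebra has automorphisms that are not geometric (Proposition~\ref{exotic}). We do not classify all of its linear automorphisms.

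The paper is organized as follows. Subsection~\ref{notation} fixes notation, and Subsection~\ref{cancel} produces terms that do not cancel. Section~\ref{normal} treats normal subgroups and Section~\ref{covers} finite covers. The Main Theorem is proved in Section~\ref{proof}, and the application in Section~\ref{lin}. Appendix~\ref{appA} recalls the cobracket and its description by geodesics. Appendix~\ref{appB} lists the known facts about surface groups that we use.

\section{The Turaev Lie coalgebra on the conjugacy classes of a surface group}

\subsection{Basic definitions and notation}\label{notation}

Throughout, $\Sigma$ and $\Sigma'$ are as in the Main Theorem, and objects attached to $\Sigma'$ carry a prime. Vector spaces of curves are taken over a field $K$ of characteristic zero.

Give $\Sigma$ a hyperbolic metric with geodesic boundary. Then $\G=\pi_1(\Sigma)$ acts on $\HH$ and on its boundary circle, which we identify with $\R/\Z$. Each $g\ne1$ has a translation length $\ell(g)$ and an axis $A_g$, directed from $g^-$ to $g^+$. Two non-trivial elements have either the same axis or no common fixed point. We write $|g|$ for the conjugacy class of $g$, and identify $\pi^*$ with the set of non-trivial conjugacy classes.

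An element is \emph{nonpower} if it is not a proper power. It is \emph{peripheral} if it is conjugate to a non-zero power of a boundary loop. Equivalently, one of the two open arcs bounded by its fixed points misses the limit set $\Lambda$. A point of $\Lambda$, or a lift of it to $\R$, is \emph{generic} if no non-trivial element of $\G$ fixes that point of $\Lambda$. Every open set meeting $\Lambda$ contains uncountably many generic points, and each generic point is a limit of generic points from both sides.

Let $\tG$ be the group of all lifts of elements of $\G$ to homeomorphisms of $\R$. It is a central extension of $\G$ by the translation $T(t)=t+1$. Each $g\neq1$ has exactly one lift $\tilde g$ with fixed points, which we call \emph{canonical}. It moves every point by less than $1$.

A pair $(a,b)$ is \emph{coherent} if $a^-,b^-,b^+,a^+$ are distinct and lie in this cyclic order, in one direction or the other. That is, the axes are disjoint and point the same way. In that case $a$ and $b$ both map the arc between $a^+$ and $b^+$ into itself, and their inverses do the same for the arc between $a^-$ and $b^-$. Hence $(a,ab)$ and $(ab,b)$ are coherent, and
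\begin{equation}\label{lift}
\tilde a\,\tilde b=\widetilde{ab}.
\end{equation}
A \emph{cut} of a class $\gamma$ is a coherent pair $(a,b)$ with $|ab|=\gamma$, taken up to simultaneous conjugation. The next statement is explained in Appendix~\ref{appA}.

\begin{prop}\label{formula}
There is a sign $\epsilon(a,b)=\pm1$ attached to each coherent pair such that the following hold.
\begin{enumerate}
\item[(1)] If $\gamma$ is the $m$-th power of a nonpower class, then
$\delta(\gamma)=m\sum\epsilon(a,b)\,|a|\otimes|b|$, summed over the cuts of $\gamma$.
\item[(2)] A coherent pair satisfies $\ell(ab)>\ell(a)+\ell(b)$. These three lengths determine the pair up to conjugation by an isometry of $\HH$.
\item[(3)] A nonpower element $z$ has $2\sss(z)$ cuts, where $\sss(z)$ is the number of self-crossings of its geodesic. Represent them by pairs with $ab=z$. Distinct cuts give distinct double cosets $\cyc z a\cyc z$, and
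\[
\delta|z^n|=n\sum_{(a,b)}\epsilon(a,b)\sum_{t=0}^{n-1}|az^t|\otimes|bz^{n-1-t}|.
\]
\end{enumerate}
\end{prop}

\subsection{Certain terms do not cancel}\label{cancel}

We begin with a form of the standard argument on large powers, which goes back to Baumslag \cite{Ba}. Fix a point $o\in\HH$, a finite set $B\subset\G$ and a finite set $C$ of nonpower elements. Consider words
\[
w=u_1c^{n_1}\cdots u_rc^{n_r},\qquad 1\le r\le3,\quad c\in C,\quad u_i\in B\setminus\cyc c .
\]
A \emph{prefix} of $w$ is the product of an initial string of the letters $u_i$ and $c^{\pm1}$. The \emph{spines} of $w$ are the lines $w^ju_1c^{n_1}\cdots c^{n_{i-1}}u_iA_c$, for $j\in\Z$ and $1\le i\le r$. Each has a sign, that of $n_i$. There are $r$ spines in each period of $w$.

\begin{lem}\label{spines}
There is a constant $D$ such that the following hold whenever all the $|n_i|$ are large enough.
\begin{enumerate}
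\item[(1)] $\ell(w)\ge\ell(c)\sum|n_i|-D$, and each point of $A_w$ is within $D$ of a point $w^jp\,o$ with $p$ a prefix.
\item[(2)] Among the translates of the axes of elements of $C$, the spines are exactly those that stay within distance $1$ of $A_w$ for a length at least $D$. The axis $A_w$ follows them in the order written, in the directions given by their signs.
\end{enumerate}
In particular, an element conjugating one such word to another carries spines to spines, preserving their order and the directions in which they are followed.
\end{lem}

\begin{proof}
By discreteness, two distinct translates of these axes can stay within a given distance of each other only for a bounded length. The points $w^jp\,o$ trace a path made of long segments following the spines, joined by pieces of bounded length. Consecutive spines are distinct, so there is only bounded backtracking at each junction. Such a path is a quasigeodesic with uniform constants, and $A_w$ closely follows each long segment except for a bounded part. Any translate that follows $A_w$ for long enough must follow a spine for a long time, and so equals that spine.
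\end{proof}

For $\xi\in\R$, let $\dn_\xi$ be the step function that commutes with $T$ and sends $(\xi,\xi+1)$ to $\xi$. Let $\up_\xi$ be the one that sends $(\xi-1,\xi)$ to $\xi$. A homeomorphism is \emph{close} to one of these if it is uniformly close outside a small neighborhood of $\xi+\Z$.

Suppose $\widetilde Y$ is close to $\dn_\xi$. Then $Y$ has both fixed points near $\xi$, with $Y^-$ just to the left of $Y^+$. For $\up_\xi$ the order is the opposite one. Hence, given $x\ne1$ and a generic $\xi$, the pair $(x,Y)$ is coherent if $\tilde x\xi>\xi$ and $\widetilde Y$ is close enough to $\dn_\xi$. It is also coherent if $\tilde x\xi<\xi$ and $\widetilde Y$ is close enough to $\up_\xi$.

\begin{prop}\label{marker}
Let $\xi\in\R$ be generic, let $y\ne1$ be non-peripheral, and let $B\subset\G\setminus\{1\}$ be finite. There are conjugates $Y$ of $y$, with $\widetilde Y$ arbitrarily close to $\dn_\xi$, that have the following property. Suppose that
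\[
u\in B\cup\{1\},\qquad xu\in B,\qquad (x,uY)\text{ is coherent},
\]
and that $|x|\ne|y|$ if $u=1$. Then $|x|\otimes|uY|$ occurs in $\delta|xuY|$. The same holds with $\up_\xi$ in place of $\dn_\xi$.
\end{prop}

We call such a $Y$ a \emph{marker} at $\xi$.

\begin{proof}
As $y$ is not peripheral, there is a generic $\eta$, outside the orbit of $\xi$, with $\tilde y\eta<\eta$. (For $\up_\xi$ take $\tilde y\eta>\eta$.) By (B1) there are nonpower elements $c$ with $(c^+,c^-)$ tending to $(\xi,\eta)$ on the circle, and then $\ell(c)\to\infty$.

No non-trivial element maps a point of $\{\xi,\eta\}$ into $\{\xi,\eta\}$. So for fixed $u\ne1$ we have $\ell(uc^j)\to\infty$, uniformly in $j\ne0$. Also, for $i\neq 0$, the fixed points of $c^iuc^{-i}$ approach $\xi$ or $\eta$. We can therefore fix $c$, with $(c^+,c^-)$ as near $(\xi,\eta)$ as we like, so that for all $u,u'\in B\cup\{y\}$,
\begin{equation}\label{star}
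u\notin\cyc c,\qquad |uc^j|=|u'|\Rightarrow j=0,\qquad c^iuc^j=u'\Rightarrow i=j=0 .
\end{equation}
Put $Y=c^nyc^{-n}$. As $n\to\infty$, the lift $\tilde c^{\,n}\tilde y\,\tilde c^{-n}$ tends to the function $\dn$ at the lift of $c^+$ near $\xi$.

Fix $x$ and $u$, and write $w=uY$ and $z=xw$. By Proposition~\ref{formula}(1), it suffices to prove that for large $n$ the pair $(x,w)$ is the only cut of $|z|$ with classes $|x|$ and $|w|$. Suppose that for infinitely many $n$ there is another one, $(x_1,w_1)$, with $x_1w_1=z$.

The axis $A_z$ converges to the line from $c^+$ to $xu\,c^+$, so $x$ moves some point of $A_z$ a bounded distance. By Proposition~\ref{formula}(2), so does $x_1$. By Lemma~\ref{spines}(1), after conjugating by a power of $z$ we have $x_1=px_2p^{-1}$, where $p$ is a prefix of the word
\[
z=(xu)\,c^n\,y\,c^{-n}
\]
and $x_2$ lies in a fixed finite set. Then $w_1=x_1^{-1}z$ is this word with $x_2^{-1}$ inserted after $p$. Pass to a subsequence on which $x_2$ is constant and one of the following three cases holds.

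\begin{enumerate}
\item \emph{The insertion is inside one of the blocks $c^{\pm n}$, at a distance from its ends that tends to infinity.} If $x_2\in\cyc c$, we can slide $p$ to an end of the block without changing $x_1$, and we are in one of the other cases. Otherwise $w_1$ has three spines per period. This is impossible, since $w$ has two if $u\ne1$ and has length $\ell(y)$ if $u=1$.

\item \emph{The insertion is at a fixed place relative to the letter $xu$ of the cyclic word.} Conjugating by $z^{-1}$ if necessary, we may assume that $x_1$ is independent of $n$. Then $w_1=u_1Y$ with $u_1=x_1^{-1}xu$.

If $u=1$, then $w_1$ has bounded length, so $u_1=c^j$ for some $j$. Thus $|xc^{-j}|=|x_1|=|x|$, and $j=0$ by \eqref{star}.

If $u\ne1$, then $w_1$ is long, so $u_1\notin\cyc c$. An element conjugating $yc^{-n}uc^n$ to $yc^{-n}u_1c^n$ can be chosen to preserve the positive spine $A_c$. It then preserves the next spine $yA_c$, so it is trivial, and $u_1=u$.

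Either way $x_1=x$, a contradiction.

\item \emph{The insertion is at a fixed place relative to the letter $y$.} Then $w_1=(xu)\,c^ny_1c^{-n}$ with $y_1$ independent of $n$.

If $u=1$, then $y_1=c^j$ for some $j$, so $|xc^j|=|y|$. By \eqref{star}, $|x|=|y|$, which was excluded.

If $u\ne1$, then $y_1\notin\cyc c$. Some element carries the consecutive spines $A_c$, $xuA_c$ of $w_1$ to the spines $A_c$, $uA_c$ of $w$. Hence $xu\in\cyc cu\cyc c$, and \eqref{star} gives $x=1$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{peripheral}
A class $\alpha$ is peripheral if and only if there is a class $\beta\ne\alpha$ such that $\alpha\otimes\beta$ occurs in no cobracket.
\end{cor}

\begin{proof}
In a coherent pair, if $A_b$ is to the left of $A_a$, then $A_a$ is to the right of $A_b$. If $\alpha$ is peripheral, the limit set lies on the same side of the axes of all elements of $\alpha$ and of $\alpha^2$. So $\alpha\otimes\alpha^2$ never occurs.

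If $\alpha=|y|$ is not peripheral and $\beta=|x|\neq\alpha$, choose a marker $Y$ conjugate to $y$ with $(x,Y)$ coherent. Then $\beta\otimes\alpha$ occurs in $\delta|xY|$, and so does $\alpha\otimes\beta$ by skew-symmetry.
\end{proof}

\section{The cobracket detects normal subgroups}\label{normal}

From here until the end of Section~\ref{proof}, $\sigma$ satisfies the hypothesis of the Main Theorem. By Corollary~\ref{peripheral}, it matches the peripheral classes of $\Sigma$ with those of $\Sigma'$.

A bijection $\tau$ between the sets of conjugacy classes of two groups \emph{preserves products} if
\[
\gamma\subset\alpha\beta\iff\tau\gamma\subset\tau\alpha\cdot\tau\beta .
\]
Such a bijection preserves the trivial class and commutes with inversion.

Because of \eqref{lift}, the group that the cobracket sees first is $\tG$. In the next proposition and its proof we identify each non-trivial element of $\G$ with its canonical lift, and likewise for $\G'$.

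\begin{prop}\label{tilde}
Let $M'$ be a normal subgroup of $\tG'$ that contains a non-peripheral canonical element. Let $X$ be the set of canonical $x\in\tG$ with $\sigma|x|\subset M'$, and let $M$ be the normal subgroup generated by $X$. Then every coset of $M$ and of $M'$ contains canonical elements, and $\sigma$ induces a bijection $\tau$ from the conjugacy classes of $\tG/M$ to those of $\tG'/M'$. This bijection preserves products.
\end{prop}

\begin{proof}
For canonical $g$, let $\tau(g)$ be the image of $\sigma|g|$ in $\tG'/M'$. Suppose that $(a,b)$ is coherent and $|a|\otimes|b|$ occurs in $\delta|ab|$. Then $\sigma|a|\otimes\sigma|b|$ occurs in $\delta(\sigma|ab|)$, so it comes from a coherent pair in $\G'$. By \eqref{lift},
\begin{equation}\label{rule}
\tau(ab)\subset\tau(a)\,\tau(b).
\end{equation}
In particular $\tau(ab)=\tau(b)$ if $a\in X$, and $\tau(ab)=\tau(a)$ if $b\in X$.

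The group $M'$ contains infinitely many non-peripheral canonical classes, namely the powers of one. Hence so does $X$. Proposition~\ref{marker} thus supplies markers in $X$, of both kinds, at every generic point, and we can always meet its condition $|x|\ne|y|$. Products of markers move any generic point as near as we like to any other. So the $M$-orbit of a generic point is dense among the generic points of $\R$.

\medskip\noindent\emph{Step 1: moves.}
For $s<p<s+1$, call a canonical element $x$ \emph{admissible for $(s,p)$} if it moves every point of $[s,p]$ to the right, or every point of $[p,s+1]$ to the left. Then $x$ has a fixed point in the remaining interval, so $s<xp<s+1$.

Fix a generic $\xi$ and put
\[
W=\{w\in\tG:\ \xi<w\xi<\xi+1\}.
\]
Let $w\in W$, and let $Y$ be close enough to $\dn_\xi$. Then $wY$ is canonical, with attracting point near $w\xi$ and repelling point near $\xi$. In particular it is not peripheral. If $x$ is admissible for $(\xi,w\xi)$, then $(x,wY)$ is coherent. By density, every coset of $M$ meets $W$. So every coset contains non-peripheral canonical elements.

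Call $w$ and $xw$ \emph{adjacent} if $w\in W$ and $x\in X$ is admissible for $(\xi,w\xi)$. We take this relation to be symmetric.

\medskip\noindent\emph{Step 2: elements $g,h\in W$ with $h\in Mg$ are joined by a chain of adjacent elements.}
Choose $u_0=g,u_1,\dots,u_k=h$ in $\tG$ such that each consecutive pair has the form $\{u,xu\}$ with $x\in X$. The points $u_i\xi$ may leave $(\xi,\xi+1)$, so we move this window along with them.

For each such pair, $x$ is admissible for $(s,u\xi)$ for all $s$ in an open set containing generic points. Indeed, if $x$ moves $u\xi$ to the right, take $s$ slightly less than $u\xi$. Otherwise take $s+1$ slightly greater than $u\xi$. Now choose generic points
\[
t_{-J}<\dots<t_0=\xi<\dots<t_J,
\]
with consecutive ones less than $1$ apart, that include one such $s$ for each pair. We can require that for $j\ne0$ no $t_j$ is congruent to any $u_i\xi$ modulo $1$.

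We construct $v_j\in M$ such that $s_j=v_j^{-1}\xi$ is very near $t_j$. Put $v_0=1$. For $j\ge0$, put $v_{j+1}=v_jy_j$ with $y_j\in X$ very close to $\dn_{t_{j+1}}$. Then $s_{j+1}=y_j^{-1}s_j$ is near $t_{j+1}$. For $j\le0$, put $v_{j-1}=v_jy'_j$ with $y'_j\in X$ very close to $\up_{t_{j-1}}$.

Call $j$ \emph{valid for $u$} if $s_j<u\xi<s_j+1$, that is, if $v_ju\in W$. The valid indices form an interval. Conjugating by $v_j$, we see that
\begin{equation}\label{adj}
x\in X \text{ admissible for }(s_j,u\xi)\ \Longrightarrow\ v_ju\text{ and }v_jxu\text{ are adjacent.}
\end{equation}

Let $u$ be one of the $u_i$. If $j\ge0$ and both $j$ and $j+1$ are valid for $u$, then $y_j$ moves all of $[u\xi,s_j+1]$ to the left. By \eqref{adj}, $v_ju$ and $v_{j+1}u$ are adjacent. If $j\le0$ and both $j$ and $j-1$ are valid, then $y'_j$ moves all of $[s_j,u\xi]$ to the right, so $v_ju$ and $v_{j-1}u$ are adjacent. Hence, for each $i$, all the elements $v_ju_i$ with $j$ valid are joined to one another.

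By the choice of the $t_j$ and \eqref{adj}, for each $i<k$ there is a $j$ such that $v_ju_i$ and $v_ju_{i+1}$ are adjacent. Since $j=0$ is valid for $g$ and $h$, this gives the chain.

\medskip\noindent\emph{Step 3: canonical elements $g,h$ with $h\in Mg$ have $\tau(g)=\tau(h)$.}
If $Y\in X$ is a marker with $(g,Y)$ coherent, then $\tau(gY)=\tau(g)$ by Proposition~\ref{marker} and \eqref{rule}. So we may assume that $g$ and $h$ are not peripheral. Then each moves some generic point to the right. After conjugating $g$ by an element of $M$, we may assume by density that both move the same generic point $\xi$ to the right.

Now $g,h\in W$, and Step 2 joins them by a chain. Let $B$ be the image of this chain in $\G$, and choose a marker $Y\in X$ for $B$, close to $\dn_\xi$. By Step 1, Proposition~\ref{marker} and \eqref{rule}, the class $\tau(wY)$ is constant as $w$ runs along the chain. Therefore
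\[
\tau(g)=\tau(gY)=\tau(hY)=\tau(h).
\]
Thus $\tau$ is defined on the conjugacy classes of $\tG/M$.

\medskip\noindent\emph{Step 4: products and bijectivity.}
Take two cosets of $M$. Represent the first by a non-peripheral canonical element $a$, and choose a generic $\xi$ that $a$ moves to the right. Represent the second by an element $w$ with $w\xi$ slightly greater than $\xi$. Then $a$ is admissible for $(\xi,w\xi)$. For a suitable marker $Y\in X$, we get $\tau(awY)\subset\tau(a)\tau(wY)$. So $\gamma\subset\alpha\beta$ implies $\tau\gamma\subset\tau\alpha\cdot\tau\beta$.

By Step 3, the canonical elements of $M$ are exactly those of $X$. Applying what we have proved to $\sigma^{-1}$ and $M$ therefore produces the subgroup $M''$ generated by the canonical elements of $M'$. Every coset of $M''$ contains a canonical element, so $M''=M'$. The map induced by $\sigma^{-1}$ is the inverse of $\tau$, and it too respects inclusions in products.
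\end{proof}

We now remove the central extension.

\begin{prop}\label{quot}
Let $N'$ be a non-trivial normal subgroup of $\G'$ such that $\G'/N'$ is residually finite. Then
\[
N=\{1\}\cup\{g\ne1:\ \sigma|g|\subset N'\}
\]
is a normal subgroup of $\G$. Moreover, $\sigma$ induces a bijection from the conjugacy classes of $\G/N$ to those of $\G'/N'$ that preserves products.
\end{prop}

\begin{proof}
By (B1), Proposition~\ref{tilde} applies to the preimage in $\tG'$ of any non-trivial normal subgroup $N'$. It remains to prove that $T\in M$, or equivalently that $\tau(T)$ is trivial.

The product of the class of $T$ with its inverse consists of the identity alone. The same is then true of $\tau(T)$, so $\tau(T)$ is a central element of $\G'/N'$. These elements are compatible as $N'$ varies, because they are computed from $\sigma$ on canonical representatives.

If $N'$ has finite index, then $\tau(T)$ is the image of a central element of $\G'/[N',N']$. It therefore acts trivially on $H_1(N';\Z)$, and it is trivial by (B3). In general, $\tau(T)$ dies in every finite quotient of $\G'/N'$, and so is trivial.
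\end{proof}

\section{The homology of finite covers}\label{covers}

Let $N'$ be a normal subgroup of finite index in $\G'$, and let $N$ correspond to it as in Proposition~\ref{quot}. Put $Q'=\G'/N'$ and $H'=H_1(N';\Z)$. For $y\in N\setminus\{1\}$, the homology classes of the elements of $\sigma|y|$ form one $Q'$-orbit $\omega(y)\subset H'$. Put $\omega(1)=\{0\}$.

\begin{prop}\label{linearize}
The subgroup $N$ has finite index. Write $Q=\G/N$ and $H=H_1(N;\Z)$. There is an isomorphism $F\colon H\to H'$ with $F[y]\in\omega(y)$ for all $y\in N$, unique up to composition with an element of $Q'$. There is a unique isomorphism $\theta_N\colon Q\to Q'$ such that $F\circ q=\theta_N(q)\circ F$ for all $q\in Q$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{quot} to $[N',N']$, and call the corresponding subgroup $L$. The conjugacy classes of $\G'/[N',N']$ contained in $H'$ are the $Q'$-orbits. Hence every orbit is a value of $\omega$; we have $\omega(y)=\omega(z)$ exactly when $y$ and $z$ are conjugate in $\G/L$; and
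\[
\omega(yz)\subset\omega(y)+\omega(z).
\]

By (B3) there is a vector $e\in H'$ with trivial stabilizer. Choose $x_n\in N$ with $ne\in\omega(x_n)$. For each $y\in N$, the orbit $\omega(x_ny)$ contains a vector $ne+F_n(y)$ with $F_n(y)\in\omega(y)$. Pass to a subsequence on which every $F_n(y)$ is eventually constant, equal to $F(y)$.

Given $y$ and $z$, for large $n$ the orbit $\omega(x_nyz)$ contains both $ne+F(yz)$ and a vector in $ne+F(y)+\omega(z)$. When $n$ is large, two vectors in one orbit that lie at a bounded distance from $ne$ are equal. Therefore
\begin{equation}\label{incr}
F(yz)-F(y)\in\omega(z).
\end{equation}

Give $H'\otimes\R$ a $Q'$-invariant Euclidean norm. The finitely many $Q'$-translates of $F(N)$ cover the lattice $H'$, so $F(N)$ is Zariski dense. By \eqref{incr}, the distance between $F(z_1)$ and $F(z_2)$ depends only on $z_1^{-1}z_2$. So for each $y$, the rule $F(z)\mapsto F(yz)$ is a well-defined isometry of $F(N)$, and it extends to an affine isometry $I_y$ of $H'\otimes\R$. By \eqref{incr} again,
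\[
I_y(F(z))-F(z)\in\omega(z^{-1}yz)=\omega(y).
\]
The polynomial $p\mapsto\|I_yp-p\|^2$ is thus constant on $F(N)$, and hence everywhere. It follows that $I_y$ is a translation. Since $F(1)=0$, the map $F\colon N\to H'$ is a homomorphism. Its kernel is $L$ and its image has finite index.

A lattice is not a finite union of subgroups of smaller rank. This gives the following principle.
\begin{equation}\label{principle}
\begin{minipage}{0.85\textwidth}
If two homomorphisms from a group to $H'$ send each element into the same $Q'$-orbit, then they differ by one element of $Q'$.
\end{minipage}
\end{equation}
(Apply the remark to their joint image in $H'\times H'$.) This proves the uniqueness of $F$. It also shows that for $g\in\G$ there is a unique $\theta_N(g)\in Q'$ with
\[
F(gyg^{-1})=\theta_N(g)F(y)\qquad\text{for all }y\in N .
\]
Clearly $\theta_N$ is a homomorphism that kills $N$.

Choose $k>0$ with $kH'\subset F(N)$, and let $q'\in Q'$. Write $ke=F(y)$ and $q'ke=F(z)$. Then $\omega(y)=\omega(z)$, so $z\equiv gyg^{-1}$ modulo $L$ for some $g$, and hence $q'=\theta_N(g)$. Thus $\theta_N$ is onto. It follows that $F(N)$ is $Q'$-invariant, and so $F(N)=H'$.

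By Proposition~\ref{quot}, $\G/N$ has the same finite number of conjugacy classes as $Q'$. A proper quotient would have fewer, so $\theta_N\colon\G/N\to Q'$ is an isomorphism. Finally, $F$ induces a surjection $H\to H'$. The same argument for $\sigma^{-1}$ gives a surjection $H'\to H$, so $F$ is an isomorphism.
\end{proof}

By symmetry, $N\leftrightarrow N'$ is an inclusion-preserving bijection between the normal subgroups of finite index of $\G$ and of $\G'$. Let $\hG$, $\hG'$ and $\hZ$ denote profinite completions.

\begin{prop}\label{profinite}
There are a continuous isomorphism $\theta\colon\hG\to\hG'$ and a sign $\mu=\pm1$ such that, for every $g\neq1$ in $\G$ and every $g'\in\sigma|g|$, the element $\theta(g)$ is conjugate to $(g')^{\mu}$ in $\hG'$. It carries the closure of $N$ to the closure of $N'$.
\end{prop}

\begin{proof}
For $N_1\subset N$, let $j\colon H_1(N_1;\Z)\to H$ and $j'\colon H_1(N_1';\Z)\to H'$ be induced by inclusion. Their images have finite index. By \eqref{principle}, each choice of the map $F_1$ for $N_1$ determines a unique choice of $F$ for $N$ with $Fj=j'F_1$. An inverse limit of non-empty finite sets is non-empty, so we can choose all the maps $F$ compatibly. Then the $\theta_N$ are compatible, and they define $\theta$.

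\medskip\noindent\emph{Step 1: $\theta(g)$ is conjugate to $(g')^{\mu(g)}$ for some $\mu(g)\in\hZ$.}
Fix $N$. By Proposition~\ref{linearize}, $[N,N]$ corresponds to $[N',N']$. For $a\in H$, the element $(g-1)a$ of $\G/[N,N]$ is a commutator and lies in $|g|\cdot|g^{-1}|$. By Proposition~\ref{quot}, its image $(\theta_N(g)-1)Fa$ lies in $|g'|\cdot|g'^{-1}|$, taken in $\G'/[N',N']$.

There are finitely many conjugates $g_1,\dots,g_r$ of $g'$ in this group such that every conjugate of $g'$ is $((1-g_i)b)\cdot g_i$ for some $i$ and some $b\in H'$. So the elements of $|g'|\cdot|g'^{-1}|$ that lie in $H'$ are covered by finitely many cosets of the subgroups $(g_i-1)H'$. Hence for some $i$,
\[
(\theta_N(g)-1)H'\otimes\R\ \subset\ (g_i-1)H'\otimes\R .
\]
Taking orthogonal complements, $\theta_N(g)$ fixes every vector that $g_i$ fixes. By (B3), $H'\otimes\R$ contains the regular representation of $Q'$. Applying this to the indicator function of $\cyc{g_i}\subset Q'$ gives $\theta_N(g)\in\cyc{g_i}$. This holds for every $N$, and the claim follows by compactness.

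\medskip\noindent\emph{Step 2: $\mu(g)$ is a unit independent of $g$.}
The map $\theta$ induces $\theta_*\colon H\otimes\hZ\to H'\otimes\hZ$. Put $G=F^{-1}\theta_*$. By Step 1,
\begin{equation}\label{G}
G[y]\in\mu(y)\,Q\,[y]\qquad\text{for }y\in N\setminus\{1\}.
\end{equation}
Let $p$ be a prime. The lattice $H$ is Zariski dense in $H\otimes\Q_p$, and it is covered by the finitely many closed sets $\{a:Ga\wedge qa=0\}$, $q\in Q$. So one of these sets is the whole space. Hence $G=\lambda_pq_p$ on $H\otimes\Z_p$, for a scalar $\lambda_p$ and some $q_p\in Q$.

For $N=\G$, this says that $G$ is a scalar $\mu\in\hZ^\times$. For general $N$, the map $j\colon H\to H_1(\G;\Z)$ satisfies $jG=\mu j$ and $jq_p=j$. So $\lambda_p$ is the $p$-component $\mu_p$ of $\mu$.

Given $y\ne1$, let $N$ be the last term containing $y$ in the series $N_0=\G$, $N_{i+1}=[N_i,N_i]N_i^3$. It exists by (B2). Then $[y]\ne0$ in $H$, and $Q$ has odd order. By \eqref{G}, the integral vector $[y]$ is an eigenvector of an element of $Q$, with eigenvalue $\mu(y)_p/\mu_p$. This eigenvalue is rational and is a root of unity of odd order, so it equals $1$. Thus $\mu(y)=\mu$.

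\medskip\noindent\emph{Step 3: $\mu=\pm1$.}
The group $\G'$ maps onto a free group of rank two, and hence onto the integral Heisenberg group. Take $N=\G$, and choose $a,b\in\G$ such that $F[a]$ and $F[b]$ map to the standard basis of the abelianized Heisenberg group. Since $\theta_*=\mu F$, the image of $\theta([a,b])$ in the Heisenberg group over $\hZ$ is the central element $\mu^2$.

An element of $\sigma|[a,b]|$ is null-homologous, so its image is a central element $k\in\Z$. By Steps 1 and 2, $\mu^2=\mu k$. Thus $\mu=k$ is an integer and a unit of $\hZ$, so $\mu=\pm1$.
\end{proof}

\section{Reconstruction of the surface}\label{proof}

The map $\iota$ multiplies the cobracket by $-1$, so $\iota\sigma$ also satisfies the hypothesis of the Main Theorem. Replacing $\sigma$ by $\iota\sigma$ if necessary, we may assume that $\mu=1$. For each $g\ne1$ in $\G$, choose $g'\in\sigma|g|$ and $v_g\in\hG'$ with
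\[
\theta(g)=v_g\,g'\,v_g^{-1}.
\]
We must show that the conjugators can be made discrete all at once. Bars denote closures in $\hG'$.

\begin{lem}\label{cross}
If $A_a$ crosses $A_b$, then $v_a^{-1}v_b\in\overline{\cyc{a'}}\;\G'\;\overline{\cyc{b'}}$.
\end{lem}

\begin{proof}
Let $N$ be normal of finite index. The isomorphism $\theta$ matches the profinite conjugates of the peripheral elements of $N$ with those of $N'$. So it induces an isomorphism between the profinite fundamental groups of the closed surfaces obtained by capping off the two covers. By (B4), $\theta_*$ preserves the intersection pairing on $H\otimes\hZ$ up to a unit.

Let $m$ be the order of $Q$. The intersection number of $[a^m]$ and $[b^m]$ in $H$ is a sum of signs, one for each double coset $\cyc{a^m}g\cyc{b^m}$ with $g\in N$ and $gA_b$ crossing $A_a$. The elements $g\in\G$ for which $gA_b$ crosses $A_a$ form finitely many double cosets $\cyc a g\cyc b$. By (B2), every sufficiently small $N$ misses all of these except $\cyc a\cyc b$. Then all the signs agree, and the intersection number is non-zero.

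Hence $[a'^m]$ and $v_a^{-1}v_b[b'^m]$ have non-zero intersection number in $H'$. So $v_a^{-1}v_b$ is congruent modulo $\overline{N'}$ to an element $h\in\G'$ such that $hA_{b'}$ crosses $A_{a'}$. These elements $h$ form finitely many double cosets $\cyc{a'}h_i\cyc{b'}$. Letting $N$ shrink, we find that $v_a^{-1}v_b$ lies in the closure of their union, which is $\bigcup_i\overline{\cyc{a'}}\,h_i\,\overline{\cyc{b'}}$.
\end{proof}

\begin{prop}\label{discrete}
After composition with an inner automorphism of $\hG'$, the map $\theta$ restricts to an isomorphism $\G\to\G'$.
\end{prop}

\begin{proof}
For $k\ne1$ and any $e\in\G$, the axis of $k^nek^n$ converges to $A_k$ as $n\to\infty$. By (B1), the commutator subgroup contains three elements with pairwise crossing axes. Modifying two of them in this way, we obtain $a,b,g_0\in\G$ with pairwise crossing axes such that, in $H_1(\G;\Z)$, the class $[b]$ is zero and $[a],[g_0]$ are linearly independent.

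Compose $\theta$ with an inner automorphism so that $v_a=1$. By Lemma~\ref{cross}, after a further conjugation by an element of $\overline{\cyc{a'}}$ we can also take $v_b\in\G'$.

Let $g$ be any element whose axis crosses $A_a$ and $A_b$, with $[g]$ independent of $[a]$. Lemma~\ref{cross} gives
\[
v_g=(a')^{\lambda}\,h_1\,(g')^{\nu_1}=v_b\,(b')^{\kappa}\,h_2\,(g')^{\nu_2},
\]
with $h_1,h_2\in\G'$ and exponents in $\hZ$. By Proposition~\ref{linearize} for $N=\G$, we have $[b']=0$, and $[a']$ and $[g']$ are independent. Abelianizing,
\[
\lambda[a']+(\nu_1-\nu_2)[g']\in H_1(\G';\Z).
\]
Apply an integral functional that kills $[g']$ but not $[a']$. A non-zero integer multiple of $\lambda$ is then an integer. Since $\hZ/\Z$ is torsion-free, $\lambda\in\Z$. Therefore
\[
\theta(g)=(a')^\lambda h_1\,g'\,h_1^{-1}(a')^{-\lambda}\in\G'.
\]

This applies to $g_0$. For any $e\in\G$, it also applies to $g_0^neg_0^n$ when $n$ is large. Hence $\theta(\G)\subset\G'$. The subgroup $\theta(\G)$ is finitely generated and dense in $\hG'$, so it equals $\G'$ by (B2).
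\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{discrete} and conjugacy separability (B2), $\sigma|g|=|\theta(g)|$ for an isomorphism $\theta\colon\G\to\G'$. This isomorphism matches peripheral elements, so by (B5) it is induced by a homeomorphism $h$. Recalling that we may have replaced $\sigma$ by $\iota\sigma$, we get $\sigma=h_*$ or $\sigma=\iota h_*$.

By (B5), $h_*$ determines the isotopy class of $h$. It remains to see that $\iota$ is not induced by an automorphism of $\G$. Such an automorphism would act by $-1$ on $H_1(\G;\Z)$, and hence trivially on $[\G,\G]/[\G,[\G,\G]]$. But $\iota$ acts by $-1$ on this group, which has elements of infinite order.
\end{proof}

Write $\varepsilon(h)=1$ if $h$ preserves orientation, and $\varepsilon(h)=-1$ otherwise. From the definition of $\delta$,
\begin{equation}\label{signs}
\delta h_*=\varepsilon(h)\,(h_*\otimes h_*)\delta,\qquad
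\delta\iota=-(\iota\otimes\iota)\delta .
\end{equation}
As $\delta\ne0$, the Main Theorem gives the following.

\begin{cor}\label{group}
The permutations of $\pi^*$ that commute with $\delta$ are the maps $h_*$ with $\varepsilon(h)=1$ and the maps $\iota h_*$ with $\varepsilon(h)=-1$. They form a group isomorphic to the extended mapping class group of $\Sigma$.
\end{cor}

\section{Linear maps and the mapping class group}\label{lin}

Let $\psi\colon\V\to\V$ be the linear map with $\psi|g|=|g^2|$. Chas and Krongold count the terms in the cobracket of a power. That count depends on the basis, so we replace it by the rank of a tensor.

\begin{lem}\label{distinct}
Fix finitely many pairwise non-conjugate nonpower elements $z$, and represent their cuts by pairs $(a,b)$ with $ab=z$. Apart from finitely many exceptions, the class $|az^t|$, $t\ge0$, determines $z$, the cut and $t$. For large $t$ this class is nonpower and not simple.
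\end{lem}

\begin{proof}
For large $t$, the word $az^t$ has one spine per period, so it is nonpower. It is not simple, because $(a,z^t)$ is coherent.

Suppose $|az^t|=|a_1z_1^{t_1}|$ with $t$ and $t_1$ large. By Lemma~\ref{spines}, a conjugating element can be chosen to carry the directed line $A_z$ to $A_{z_1}$. So $z=z_1$ and $a_1z^{t_1}=z^jaz^{t-j}$ for some $j$. By Proposition~\ref{formula}(3), the two cuts agree. As $a\notin\cyc z$, we get $j=0$ and $t=t_1$. Finally, the lengths tend to infinity with $t$, so the small values of $t$ cause only finitely many coincidences.
\end{proof}

For $x\in\V$ and a nonpower class $z$, let $m_x(z)$ be the largest $m\geq1$ such that $z^m$ has non-zero coefficient in $x$. Put $m_x(z)=0$ if there is none.

\begin{lem}\label{rank}
For every $x\in\V$,
\[
\rho(x):=\lim_{k\to\infty}2^{-k}\operatorname{rank}\delta(\psi^kx)=\sum_z2\,\sss(z)\,m_x(z).
\]
\end{lem}

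\begin{proof}
Put $n=2^k$. In Proposition~\ref{formula}(3), first regard the classes $|az^t|$ as independent symbols, indexed by $z$, the cut and $t$. Then $\delta(\psi^kx)$ is a direct sum of matrices, one for each cut of each $z$ with $m_x(z)>0$. The entry in position $(t,t')$ is non-zero when $t+t'=n\,m_x(z)-1$, and zero when $t+t'$ is larger. So this matrix has rank $n\,m_x(z)$. By Lemma~\ref{distinct}, passing from the symbols to the classes changes the total rank by a bounded amount.
\end{proof}

\begin{theo}\label{linear}
Let $\phi\colon\V(\Sigma)\to\V(\Sigma')$ be a linear isomorphism such that $\delta\phi=(\phi\otimes\phi)\delta$ and $\psi\phi=\phi\psi$. Then there is a homeomorphism $h\colon\Sigma\to\Sigma'$ such that
\[
\phi=\varepsilon(h)\,h_*\qquad\text{or}\qquad\phi=-\varepsilon(h)\,\iota h_* .
\]
Conversely, all these maps commute with $\delta$ and $\psi$.
\end{theo}

\begin{proof}
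The converse follows from \eqref{signs}.

The map $\phi$ preserves $\rho$. By Lemma~\ref{rank}, the set $S=\{x:\rho(x)=0\}$ is the span of the powers of simple classes, so $\phi(S)=S'$. Regard $m_x$ as a function on the non-simple nonpower classes. For all but finitely many $t\in K$ we have $m_{y+tx}=\max(m_x,m_y)$. Hence
\[
m_x\le m_y\iff\rho(y+tx)\le\rho(y)\text{ for all }t\in K .
\]
So $\phi$ induces an isomorphism between the ordered sets of finitely supported functions with non-negative integer values. It must match their minimal non-zero elements. Thus there is a bijection $z\mapsto z'$ of non-simple nonpower classes such that
\begin{equation}\label{tri}
\phi(z)\in K^\times z'+S',\qquad
\phi(z^m)\in\operatorname{span}\{z',z'^2,\dots\}+S'\quad(m\geq1).
\end{equation}

Next we show that $\phi(\alpha)$ is a multiple of a single class, for every class $\alpha=|a|$. Choose a coherent pair $(a,b)$ with $z=ab$ nonpower. For instance, $b$ can be a large power of a nonpower element coherent with $a$. Write $\phi|z|\in c\,z'+S'$. Since $\delta$ vanishes on $\psi^kS'$, for $n=2^k$ we have
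\begin{equation}\label{pow}
(\phi\otimes\phi)\,\delta|z^n|=c\,\delta(z'^{\,n}).
\end{equation}
For large $n$, the class $\beta_n=|bz^{n-1}|$ is nonpower and not simple, by Lemma~\ref{distinct}. In \eqref{pow}, take the coefficient of $\beta_n'$ in the second factor.

By \eqref{tri}, only second factors of $\delta|z^n|$ that are positive powers of $\beta_n$ contribute on the left. Proper powers of $\beta_n$ are longer than $z^n$, so they do not appear. By Lemma~\ref{distinct}, $\beta_n$ itself appears as a second factor in exactly one term, whose first factor is $\alpha$. So the left side gives a non-zero multiple of $\phi(\alpha)$.

The classes $\beta'_n$ are eventually distinct. Lemma~\ref{distinct} for $z'$ therefore shows that, for large $n$, at most one term on the right has second factor $\beta_n'$. Hence $\phi(\alpha)$ is a multiple of a class.

We can now write $\phi(\alpha)=\chi(\alpha)\,\sigma(\alpha)$, with $\chi(\alpha)\in K^\times$ and $\sigma$ a bijection. This $\sigma$ satisfies the hypothesis of the Main Theorem. Composing $\phi$ with the inverse of one of the maps in the statement, we may assume that $\sigma$ is the identity.

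Then $\chi(\gamma)=\chi(\alpha)\chi(\beta)$ whenever $\alpha\otimes\beta$ occurs in $\delta(\gamma)$. Given $x\ne1$, take a marker $Y$ for $B=\{x,x^2\}$, with $(x,Y)$ coherent and $|Y|\ne|x|,|x^2|$. Applying Proposition~\ref{marker} to the pairs $(x^2,Y)$, $(x,xY)$ and $(x,Y)$ gives
\[
\chi|x^2|\,\chi|Y|=\chi|x^2Y|=\chi|x|\,\chi|xY|=(\chi|x|)^2\,\chi|Y| .
\]
So $\chi|x^2|=(\chi|x|)^2$. On the other hand, $\psi\phi=\phi\psi$ gives $\chi|x^2|=\chi|x|$. Therefore $\chi=1$.
\end{proof}

The squaring map cannot be omitted, even if we add the Goldman bracket \cite{Go}.

\begin{prop}\label{exotic}
The Goldman--Turaev Lie bialgebra $\V$ has a one-parameter group of automorphisms, no non-trivial element of which sends every class to a multiple of a class.
\end{prop}

\begin{proof}
Let $f\colon\V\to K$ be the linear function equal to $1$ on null-homologous classes and $0$ on the others. Put $D=(f\otimes\mathrm{Id})\delta$. By the co-Jacobi identity, $D$ is a coderivation. By Proposition~\ref{formula}(2), it sends each class to a combination of shorter ones, so it is locally nilpotent.

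The bracket $[\alpha,\beta]$ is a signed sum of classes $|ab|$, over pairs with crossing axes; see \cite{Go,CG}. None of these classes is trivial. If $\alpha+\beta\ne0$ in homology, none is null-homologous. If $\alpha+\beta=0$, all are, and their signs add up to the algebraic intersection number of $\alpha$ and $\beta$, which is zero. Thus $f$ vanishes on all brackets.

Now apply $f\otimes\mathrm{Id}$ to the compatibility identity of Appendix~\ref{appA}. The result is $D[x,y]=[Dx,y]+[x,Dy]$. Hence $\exp(tD)$ is an automorphism of the Lie bialgebra for every $t\in K$.

By (B1) and Corollary~\ref{peripheral}, some null-homologous class occurs as a factor in a cobracket. Take it to be $|y|$, and take the term $|y|\otimes|x|$ in $\delta|xY|$ given by Proposition~\ref{marker}, with $Y=c^nyc^{-n}$ as in its proof and with $x$ not null-homologous. A null-homologous class $|y_1|\neq|y|$ could contribute to the coefficient of $|x|$ in $D|xY|$ only through a cut $(x_1,y_1)$ with $|x_1|=|x|$. To avoid estimating such terms, let $f_0=f$ if $D\neq0$. If $D=0$, we replace $f$ as follows.

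Extend $f$ to a family. For a unitary character $\kappa$ of $H_1(\tG;\Z)$, put $f_\kappa|g|=\kappa(\tilde g)f|g|$, over $\mathbb C$. Canonical lifts also multiply for pairs with crossing axes, since both elements map the arc between their attracting points into itself. So all terms of a bracket have the same class in $H_1(\tG;\Z)$. By the argument above, the indicator function of the null-homologous classes with one prescribed image in $H_1(\tG;\Z)$ vanishes on brackets. Let $f_0$ be such an indicator, defined over any $K$, with $f_0|y|=1$. We check directly that $D_0=(f_0\otimes\mathrm{Id})\delta$ is non-zero, and the same check applies to $f$.

Choose $x$ nonpower and coherent with $y$, and consider $z=yx^n$. For large $n$, a cut $(y_1,x_1)$ of $|z|$ with $|x_1|=|x^n|$ has $\ell(y_1)$ bounded, by Proposition~\ref{formula}(2). After conjugation we may write $x_1=x^n$, so that $|y_1x^n|=|yx^n|$. The distance from $A_{y_1}$ to $A_x$ is bounded, by the length formula of Appendix~\ref{appA}. So, up to conjugation by powers of $x$, the element $y_1$ lies in a finite set independent of $n$, and $y_1\notin\cyc x$. By Lemma~\ref{spines}, $y_1=x^jyx^{-j}$ for some $j$. Thus $(y,x^n)$ is the only cut of $|z|$ with second class $|x^n|$, and the coefficient of $|x^n|$ in $D|z|$ is $\pm1$. In particular $D\ne0$, so no replacement is needed.

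For $t\ne0$, the element $\exp(tD)|z|$ contains $|z|$ and the longest term of $D|z|$. So it is not a multiple of a class.
\end{proof}

\appendix

\section{Turaev's cobracket and closed geodesics}\label{appA}

Represent $\gamma\in\pi^*$ by a curve whose self-intersections are transverse double points. Each double point splits the curve into two loops. Order them so that their initial tangent vectors form a positive basis, and let $\gamma_1,\gamma_2$ be their classes, with the trivial class read as zero. Then $\delta(\gamma)$ is the sum of $\gamma_1\otimes\gamma_2-\gamma_2\otimes\gamma_1$ over the double points. Turaev \cite{T} proved that this is a well-defined Lie cobracket, and that together with the Goldman bracket it satisfies
\[
\delta[x,y]=(\mathrm{ad}_x\otimes\mathrm{Id}+\mathrm{Id}\otimes\mathrm{ad}_x)\,\delta y-(\mathrm{ad}_y\otimes\mathrm{Id}+\mathrm{Id}\otimes\mathrm{ad}_y)\,\delta x .
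\]

The cobracket can be computed on the parametrized geodesic, using only its transverse crossings. The extra double points needed to perturb a proper power contribute zero. This, and the construction by reflections below, are in \cite[Sections 2 and 3]{CKa}.

\begin{proof}[Proof of Proposition~\ref{formula}]
Each ordered pair of parameters at which the geodesic crosses itself contributes one term $\pm|a|\otimes|b|$. In $\HH$, it corresponds to a pair $(a,b)$ with $|ab|=\gamma$ and a point $P$, such that $b^{-1}P$, $P$, $aP$ lie in this order on $A_{ab}$, and $A_{ba}=a^{-1}A_{ab}$ crosses $A_{ab}$ at $P$.

Let $r_a$ and $r_b$ be the reflections in the perpendicular bisectors of $[P,aP]$ and $[b^{-1}P,P]$. Then $ab=r_ar_b$. So $r=r_aa=r_bb^{-1}$ is a reflection in a line $L$ through $P$, and
\[
a=r_ar,\qquad b=rr_b .
\]
Since $a$ and $b$ are hyperbolic, $L$ is disjoint from the two bisectors, and it separates them. Hence $A_a$ and $A_b$ are perpendicular to $L$ and cross it in the same direction. They are distinct because $A_{ab}\ne A_{ba}$. So $(a,b)$ is coherent.

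Conversely, given a coherent pair, let $r$ be the reflection in the common perpendicular $L$ of the axes, and write $a=r_ar$ and $b=rr_b$. Then $L$ separates the mirrors of $r_a$ and $r_b$. So $A_{ab}$ meets $L$ at a point $P$ between them, and there it crosses $A_{ba}=rA_{ab}$.

Two ordered crossings give the same cut exactly when they differ by one of the $m$ rotational symmetries of the parametrized geodesic. This proves (1).

The right-angled hexagon formula gives
\[
\cosh\tfrac{\ell(ab)}2=\cosh\tfrac{\ell(a)}2\cosh\tfrac{\ell(b)}2+\cosh d\,\sinh\tfrac{\ell(a)}2\sinh\tfrac{\ell(b)}2,
\]
where $d>0$ is the distance between the axes. This proves (2).

For nonpower $z$, an ordered crossing is determined by the $\G$-orbit of the pair of lines $(A_z,a^{-1}A_z)$, and hence by $\cyc za\cyc z$. Over it lie $n^2$ ordered crossings of $z^n$, all of the same sign. They give each cut $(z^ta,\,bz^{n-1-t})$, $0\le t<n$, exactly $n$ times. This proves (3).
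\end{proof}

\section{Surface groups}\label{appB}

We use the following known facts about $\G=\pi_1(\Sigma)$.

\begin{enumerate}
\item[(B1)] A non-trivial normal subgroup of $\G$ has limit set $\Lambda$, and the pairs $(g^+,g^-)$ of its non-trivial elements are dense in $\Lambda\times\Lambda$. This is classical. In particular, such a subgroup contains non-peripheral elements.

\item[(B2)] The group $\G$ is residually free \cite{Ba}, and hence residually a finite $3$-group. Elements of $\G$ that are conjugate in $\hG$ are conjugate in $\G$ \cite{St}. Finitely generated subgroups are closed in the profinite topology \cite{Sc}, and so are their double cosets \cite{N}.

\item[(B3)] If $N$ is normal of finite index, then $H_1(N;\Q)$ contains the regular representation of $\G/N$. In particular, $\G/N$ acts faithfully on it. This is due to Chevalley and Weil \cite{CW} for closed surfaces and to Gasch\"utz \cite{Gas} for free groups.

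\item[(B4)] A closed oriented surface of positive genus and its profinite fundamental group have the same cohomology ring with coefficients in $\Z/n$ \cite{GJZ}. So an isomorphism between two such profinite groups preserves the intersection pairing up to a unit. In genus zero the pairing vanishes.

\item[(B5)] An isomorphism $\G\to\G'$ that matches the peripheral elements is induced, up to conjugation, by a homeomorphism that is unique up to isotopy. This is the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}; isotopies need not fix the boundary pointwise. An automorphism of $\G$ that fixes every conjugacy class is inner \cite{Gr}.
\end{enumerate}

\end{document}
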